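\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\Gamma}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}

\title{Difference sets in multiplicative subgroups:\\ beyond the cube root}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center} Annotation. \end{center}

{\it\small
Let $\G\subseteq\F_p^*$ be a subgroup of order $t\le p^{3/4}$. We prove that $A-A\subseteq\G\sqcup\{0\}$ implies $|A|\ll t^{11/36}\log^{1/4}t$, and we obtain an exponent below $1/3$ whenever $t\le p^{4/5-\varepsilon}$. We also show that $n\le p^{1/3}$ elements of $\F_p$ determine at least $n^{24/11-o(1)}$ cross-ratios.
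}

\section{Introduction}

Let $p$ be a prime and let $\G$ be a proper subgroup of $\F_p^*$ of order $t\ge2$. We are interested in the following problem.

\medskip
{\bf Conjecture.} {\it If $A-A\subseteq\G\sqcup\{0\}$, then $|A|\ll_\varepsilon t^\varepsilon$ for every $\varepsilon>0$.}
\medskip

Such sets $A$ are the cliques of the generalized Paley graph of $\G$. For the quadratic residues this is the difference part of Conjecture B in Shkredov's paper \cite{Sh13}. Conjecture A of that paper, due to S\'ark\"ozy, has been proved by Kalmynin \cite{Ka}, but the clique problem is still far from solved. Hanson and Petridis \cite{HP} showed that $|A|(|A|-1)\le t$. Very recently Cochrane \cite{Co} passed the square root, proving that $|A|<10t^{2/5}$ for every proper subgroup.

For $t\le p^{3/4}$ there is a different approach, introduced by Shkredov in \cite{Sh16}. If $a,b,c\in A$ are distinct, then $(a-b)/(c-b)$ belongs to
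$$
\Lambda:=\G\cap(1-\G),
$$
and $|\Lambda|\ll t^{2/3}$ by a theorem of Garc\'ia and Voloch \cite{GV}. Lower bounds for the number of these ratios gave the exponent $4/9$ in \cite{Sh16} and $5/12$ in \cite{MPRRS}. The Szemer\'edi--Trotter theorem, which Lewko \cite{Le} has now proved in positive characteristic, gives $\gg|A|^2/\log|A|$ ratios and hence the exponent $1/3$. No better count of these ratios is possible, because an arithmetic progression determines only $O(|A|^2)$ of them. Our main result goes below this exponent.

\begin{theorem}\label{t:main}
Let $\G\subseteq\F_p^*$ be a subgroup of order $t$, $2\le t\le p^{5/6}$, and let $\xi\in\F_p^*$. If $A-A\subseteq\xi\G\sqcup\{0\}$, then
$$
|A|\ll\left(t^{11/36}+t^{3/4}p^{-1/3}\right)\log^{1/4}t .
$$
\end{theorem}

The first term dominates for $t\le p^{3/4}$. The bound is $O(t^{1/3-\delta})$ with $\delta=\delta(\varepsilon)>0$ when $t\le p^{4/5-\varepsilon}$, and it improves on $t^{2/5}$ in the whole stated range. In fact we prove more: in a set of any substantially larger size, almost no five elements form a clique (Theorem \ref{t:five}).

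The same argument shows that a small subset of $\F_p$ determines superquadratically many cross-ratios. For distinct $a,b,c,x$ put
$$
[a,b,c,x]:=\frac{(x-a)(c-b)}{(x-b)(c-a)},
$$
and let $C(A)$ be the set of these values with all four arguments in $A$.

\begin{theorem}\label{t:cross}
If $A\subseteq\F_p$ and $5\le|A|\le p^{1/3}$, then
$$
|C(A)|\gg|A|^{24/11}\log^{-6/11}|A| .
$$
\end{theorem}

This matches the bound proved by Rudnev \cite{Ru} over $\mathbb C$.

We should say plainly where we fall short. Theorem \ref{t:main} does not prove the Conjecture, and it gives nothing for the quadratic residues themselves. Conjectures B, C and D of \cite{Sh13} are not settled here.

The proof replaces triples of elements of $A$, taken up to affine maps, by quintuples taken up to M\"obius transformations. The idea of counting such quintuples is Rudnev's \cite{Ru}. Any set of $n\le\sqrt p/8$ elements has at least $n^{4-o(1)}$ inequivalent quintuples. On the other hand, for $t\le p^{3/4}$ the graph of $\G$ has only $O(t^{11/9})$ inequivalent cliques of size five.

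Both counts follow from an incidence estimate for M\"obius transformations. In characteristic zero this estimate is due to Pach and Sharir \cite{PS} and to Solymosi and Tardos \cite{ST}. We need it in characteristic $p$, and give a complete proof in Section 3. The proof follows the polynomial approach to incidences of \cite{Le} and \cite{PSTX}, in which an auxiliary polynomial vanishes to high order along all curves through each point. We combine this with a multiplicity argument of the kind used by Nesterenko \cite{Ne}.

\section{Notation and auxiliary results}

Implied constants are absolute unless a dependence is indicated, and $F$ is the algebraic closure of $\F_p$. A {\it hyperbola} is a triple $\gamma=(a,b,d)\in F^3$ with $b\ne ad$, identified with the irreducible curve
$$
y(x+d)=ax+b .
$$
This curve is the graph of a M\"obius transformation, and $x+d\ne0$ on it. Two distinct hyperbolas have at most two common points.

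We lift $\gamma$ to the curve
$$
\ell_\gamma:=\{(x,y,a,d):(x,y)\in\gamma\}\subseteq F^4 .
$$
On $F^4$ we regard $b$ as the polynomial $y(x+d)-ax$, and we put $\pi:=(a,b,d):F^4\to F^3$. Since $b-ad=(y-a)(x+d)$, each point $w$ of
$$
U:=\{(x,y,a,d):(y-a)(x+d)\ne0\}
$$
lies on exactly one lifted hyperbola, namely $\ell_{\pi(w)}$.

Let $\cR(D,E)$ be the space of polynomials of degree at most $D$ in $(x,y)$ and at most $E$ in $(a,d)$. The derivation
$$
\partial:=(x+d)\frac{\partial}{\partial x}+(a-y)\frac{\partial}{\partial y}
$$
maps $\cR(D,E)$ into $\cR(D,E+1)$ and annihilates $a,b,d$. Hence it is tangent to every $\ell_\gamma$, where it acts as $(x+d)\,\frac{d}{dx}$. In particular, if $P$ vanishes on $\ell_\gamma$, then so does $\partial P$.

\begin{lemma}\label{l:zeros}
Let $P\in\cR(D,E)$, and let $r,J$ be positive integers with $J\le p$ and $rJ>2D$. Suppose that $P,\partial P,\dots,\partial^{J-1}P$ all vanish at $r$ distinct points of $\ell_\gamma$. Then $P$ vanishes on $\ell_\gamma$.
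\end{lemma}

\begin{proof}
Let $f(x)$ be the restriction of $P$ to $\ell_\gamma$. If $f$ has order exactly $i<p$ at a point of $\ell_\gamma$, then $\partial^if\ne0$ there. So $f$ has $r$ zeros of order at least $J$. But $(x+d)^Df(x)$ is a polynomial of degree at most $2D$, whence $f=0$.
\end{proof}

Next we recall B\'ezout's theorem in $\mathbb P^2\times\mathbb P^2$. Let $h$ and $l$ be the hyperplane classes of the factors with coordinates $(x,y)$ and $(a,d)$. For an irreducible variety $V\subseteq F^4$ of dimension $i+j$ put $\deg_{i,j}V:=h^il^j\cdot\overline V$. These are nonnegative integers. For example, $\deg_{1,0}\ell_\gamma=2$. If $\Phi$ is an irreducible polynomial of degrees $\delta$ in $(x,y)$ and $e$ in $(a,d)$, then the hypersurface $\Phi=0$ has
$$
\deg_{3,0}=0,\qquad\deg_{2,1}=e,\qquad\deg_{1,2}=\delta .
$$

\begin{lemma}\label{l:bezout}
${\bf 1)}$ Suppose that $P\in\cR(D,E)$ does not vanish on an irreducible variety $V$ of dimension $i+j+1$. Let $W$ run over the components of $V\cap\{P=0\}$, and let $\mu_W$ be the length of $\mathcal O_{V,W}/(P)$. Then
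$$
\sum_W\mu_W\deg_{i,j}W\le D\deg_{i+1,j}V+E\deg_{i,j+1}V .
$$
${\bf 2)}$ Let $V$ be an irreducible surface and $z\in F^2$. If the fibre $V_z:=\{(a,d):(z,a,d)\in V\}$ is finite, then $|V_z|\le\deg_{2,0}V$.
\end{lemma}

\begin{proof}
The bihomogenization of $P$ cuts out on $\overline V$ an effective cycle of class $(Dh+El)\cdot\overline V$, see \cite[Chapter 2]{Fu}. Discarding its components at infinity gives 1).

For 2), write $z=(x_0,y_0)$. As $V_z$ is finite, at least one of $x-x_0$, $y-y_0$ does not vanish on $V$. Apply 1) to that polynomial. The other one vanishes on none of the resulting curves, so we can apply 1) again.
\end{proof}

\begin{lemma}\label{l:mult}
Let $\Phi$ be irreducible and $\Phi\nmid\Psi$. Let $V$ be a component of $\{\Phi=\Psi=0\}$ of multiplicity $\mu_V$. If some $\partial^j\Phi$ or $\partial^j\Psi$ does not vanish on $V$, then the least such $j$ satisfies $j\le\mu_V$.
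\end{lemma}

\begin{proof}
Let $\mathcal O$ be the local ring of $F^4$ along $V$, with maximal ideal $\mathfrak m$. Then $\mu_V$ is the length of $\mathcal O/(\Phi,\Psi)$. By Leibniz's rule the sets
$$
\mathfrak q_i:=\{f\in\mathcal O:\partial^rf\in\mathfrak m\text{ for }0\le r<i\}
$$
are ideals, and $(\Phi,\Psi)\subseteq\mathfrak q_j$. Choose $\Theta\in\{\Phi,\Psi\}$ with $\partial^j\Theta\notin\mathfrak m$. Then $\partial^{j-i}\Theta\in\mathfrak q_i\setminus\mathfrak q_{i+1}$ for $0\le i<j$. Thus the chain $\mathcal O=\mathfrak q_0\supset\dots\supset\mathfrak q_j$ is strict.
\end{proof}

\section{Rich M\"obius transformations}

\begin{proposition}\label{p:rich}
Let $\cP\subseteq F^2$ be a set of $m$ points, and let $k$ be an integer with
$$
\max\{4,\,200m/p\}\le k\le\sqrt m .
$$
Let $\cG$ be a set of hyperbolas, each containing at least $k$ points of $\cP$. Then $|\cG|\ll m^3/k^5$. If all members of $\cG$ pass through a common point of $F^2$, then $|\cG|\ll m^2/k^3$.
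\end{proposition}

\begin{proof}
Put $J:=\lceil200m/k^2\rceil$ and $D:=\lfloor kJ/3\rfloor$. Then $J\le201m/k^2$ and $D\ge kJ/4$. Consequently
\begin{equation}\label{f:param}
J\le D,\quad 2D<p,\quad 2D<(k-1)J,\quad D^2>12mJ,\quad \frac{m}{k-2}\le D .
\end{equation}
For an irreducible $\Phi\in\cR(D,J)$ of degrees $\delta$ in $(x,y)$ and $e$ in $(a,d)$, let $\cG_\Phi$ be the set of $\gamma\in\cG$ such that $\Phi$ vanishes on $\ell_\gamma$. In the first two steps we show that
\begin{equation}\label{f:claim}
|\cG_\Phi|\ll eDJ+\delta J^2 .
\end{equation}
For $z=(x_0,y_0)\in F^2$ we will use the polynomial
$$
\Phi_z:=b-y_0(x_0+d)+ax_0=(y-y_0)d-(x-x_0)a+xy-x_0y_0 .
$$
It is irreducible, being linear in $(a,d)$ with coprime coefficients. Its zeros in $U$ are dense in its zero set, and they form the union of the curves $\ell_\gamma$ with $z\in\gamma$. Different points $z$ give nonproportional polynomials $\Phi_z$.

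\medskip
{\it Step 1. There is $\Psi\in\cR(D,J+1)$, not divisible by $\Phi$, which vanishes on $\ell_\gamma$ for all $\gamma\in\cG_\Phi$.}

If $\Phi\nmid\partial\Phi$, take $\Psi=\partial\Phi$. So suppose that $\Phi\mid\partial\Phi$, and hence $\Phi\mid\partial^i\Phi$ for all $i$. Then $e\ge1$. Indeed, if $e=0$, then comparing the coefficients of $a$ and $d$ shows that $\Phi$ divides both of its partial derivatives. This is impossible for $1\le\delta<p$.

Call $z$ {\it exceptional} if $\Phi(z,a,d)$ is the zero polynomial in $(a,d)$. For such $z$ and any hyperbola $\gamma$ through $z$, all the $\partial^i\Phi$ vanish at the point of $\ell_\gamma$ above $z$. Lemma \ref{l:zeros}, applied to one point with multiplicity $p$, shows that $\Phi$ vanishes on $\ell_\gamma$. Hence $\Phi$ is proportional to $\Phi_z$, and so at most one point is exceptional.

Now look for $\Psi\in\cR(D,J)$ such that $\Phi(z,a,d)$ divides $(\partial^i\Psi)(z,a,d)$ for all $0\le i<J$ and all nonexceptional $z\in\cP$. The latter polynomial has degree less than $2J$, so each pair $(i,z)$ imposes at most $2eJ$ linear conditions. There are at most $2meJ^2$ conditions in all. On the other hand, the multiples of $\Phi$ have codimension at least
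$$
\binom{D+2}{2}\left(\binom{J+2}{2}-\binom{J-e+2}{2}\right)\ge\frac{D^2eJ}{4}>2meJ^2
$$
in $\cR(D,J)$. Therefore some solution $\Psi$ is not divisible by $\Phi$. If $\gamma\in\cG_\Phi$, then $\Psi,\dots,\partial^{J-1}\Psi$ vanish at $k-1$ or more points of $\ell_\gamma$. By Lemma \ref{l:zeros} and (\ref{f:param}), $\Psi$ vanishes on $\ell_\gamma$.

\medskip
{\it Step 2. Proof of (\ref{f:claim}).}

Each $\ell_\gamma$ with $\gamma\in\cG_\Phi$ lies in a component $V$ of $\{\Phi=\Psi=0\}$. These components are surfaces, and Lemma \ref{l:bezout} gives
\begin{equation}\label{f:degrees}
\sum_V\mu_V\deg_{2,0}V\le(J+1)e,\qquad
\sum_V\mu_V\deg_{1,1}V\le De+(J+1)\delta .
\end{equation}
Let $N_V$ be the number of $\gamma\in\cG$ with $\ell_\gamma\subseteq V$. In view of (\ref{f:degrees}), it is enough to prove that
\begin{equation}\label{f:NV}
N_V\le D\deg_{2,0}V+(J+2)\mu_V\deg_{1,1}V .
\end{equation}
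We may assume that $N_V>0$.

Suppose first that some $\partial^j\Phi$ or $\partial^j\Psi$ does not vanish on $V$. By Lemma \ref{l:mult} there is such a derivative in $\cR(D,J+1+\mu_V)$. It vanishes on each of the $N_V$ curves, so they are components of its zero set on $V$. Now (\ref{f:NV}) follows from part 1) of Lemma \ref{l:bezout} with $(i,j)=(1,0)$.

Suppose next that all $\partial^j\Phi$ and $\partial^j\Psi$ vanish on $V$. The points $w\in V\cap U$ which lie on no other component form a dense open subset of $V$. For each of them, Lemma \ref{l:zeros} with multiplicity $p$ gives $\ell_{\pi(w)}\subseteq\{\Phi=\Psi=0\}$. This curve is irreducible and contains $w$, so it lies in $V$. Thus the general fibre of $\pi$ on $V$ is a curve. It follows that $Z:=\overline{\pi(V)}$ is an irreducible curve, and it contains infinitely many hyperbolas.

If $V_z$ is infinite for some $z=(x_0,y_0)$, then $Z$ has infinitely many points in the plane $b=y_0(x_0+d)-ax_0$. So $Z$ lies in this plane, and every hyperbola in $Z$ passes through $z$. This can happen for at most two points $z$. Hence each of our $N_V$ hyperbolas contains at least $k-2$ points $z\in\cP$ with $V_z$ finite. Different hyperbolas through $z$ give different elements of $V_z$. By part 2) of Lemma \ref{l:bezout},
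$$
(k-2)N_V\le m\deg_{2,0}V ,
$$
and (\ref{f:NV}) follows from (\ref{f:param}).

\medskip
{\it Step 3. Conclusion.}

If all $\gamma\in\cG$ pass through $z$, apply (\ref{f:claim}) to $\Phi_z$, for which $\delta=2$ and $e=1$. This gives $|\cG|\ll DJ\ll m^2/k^3$.

In general, look for $P\in\cR(D,J)$ such that $(\partial^iP)(z,a,d)$ is the zero polynomial in $(a,d)$ for all $z\in\cP$ and $0\le i<J$. There are at most $mJ\binom{2J+1}{2}\le3mJ^3$ conditions and at least $D^2J^2/4>3mJ^3$ unknowns. So there is a solution $P\ne0$. By Lemma \ref{l:zeros} it vanishes on $\ell_\gamma$ for every $\gamma\in\cG$. Summing (\ref{f:claim}) over the irreducible factors of $P$, we get $|\cG|\ll DJ^2\ll m^3/k^5$.
\end{proof}

\begin{corollary}\label{c:inc}
${\bf 1)}$ Let $A\subseteq F$ and $5\le|A|=n\le\sqrt p/8$. Call two ordered quintuples of distinct elements of $A$ equivalent if a M\"obius transformation takes one to the other. Then there are $O(n^6\log n)$ equivalent pairs.

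${\bf 2)}$ Let $X,Y\subseteq F$ and $|X||Y|=m$. Any set of at most $m$ lines, none of them horizontal or vertical, has $O(m^{4/3}+m^2/p)$ incidences with $X\times Y$.
\end{corollary}

\begin{proof}
Consider finitely many M\"obius transformations $g$ and a grid $X\times Y$. Choose $u\in F\setminus X$ and $v\in F\setminus Y$ with $g(u)\ne v$ for all $g$. Change coordinates on the two projective lines so that $u$ and $v$ go to infinity. Then all the graphs become hyperbolas, and the grid stays in $F^2$. If all the $g$ were affine, the hyperbolas have a common point in $F^2$, namely the image of $(\infty,\infty)$. Each graph contains at most $\min\{|X|,|Y|\}\le(|X||Y|)^{1/2}$ points of the grid. So Proposition \ref{p:rich} is available.

For 1), let $k_g$ be the number of $x\in A$ with $g(x)\in A$. Only finitely many $g$ have $k_g\ge5$. Since $200n^2/p\le4$, there are $O(n^6/k^5)$ transformations with $k_g\ge k$ for each $k\ge5$. The number of equivalent pairs is at most $\sum_{k_g\ge5}k_g^5$, which is $O(n^6\log n)$ by dyadic summation.

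For 2), put $k_0:=\lceil\max\{4,m^{1/3},200m/p\}\rceil$. Lines with fewer than $k_0$ points give at most $mk_0$ incidences. By the second part of Proposition \ref{p:rich} and dyadic summation, the others give $O(m^2/k_0^2)=O(m^{4/3})$.
\end{proof}

Part 2) is a form of the Szemer\'edi--Trotter theorem of \cite{Le}, and we claim no novelty for it.

\section{Differences and cross-ratios}

The map $x\mapsto[a,b,c,x]$ is the M\"obius transformation which sends $a,b,c$ to $0,\infty,1$. Hence two quintuples $(a,b,c,x,y)$ of distinct elements are equivalent exactly when they have the same {\it type}
$$
(\lambda,\mu):=\big([a,b,c,x],\,[a,b,c,y]\big).
$$
A direct calculation gives
\begin{equation}\label{f:ident}
1-\lambda=[c,b,a,x],\qquad
\frac\lambda\mu=[a,b,y,x],\qquad
\frac{1-\lambda}{1-\mu}=[c,b,y,x].
\end{equation}

We begin by counting the types available to a clique.

\begin{lemma}\label{l:types}
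Let $\G\subseteq\F_p^*$ be a subgroup of order $t\le p^{5/6}$, and let $\xi\in\F_p^*$. The quintuples of distinct elements of $\F_p$ whose nonzero differences all lie in $\xi\G$ have
$$
O\left(t^{11/9}+t^3p^{-4/3}\right)
$$
different types.
\end{lemma}

\begin{proof}
Every cross-ratio formed from such a quintuple lies in $\G$. By the first identity of (\ref{f:ident}), it lies in $\Lambda=\G\cap(1-\G)$. So the type satisfies $\lambda,\mu,\lambda/\mu\in\Lambda$, and therefore $\mu-\lambda=\mu(1-\lambda/\mu)\in\G$. Thus the number of types is at most
$$
M:=|\{(\lambda,\mu)\in\Lambda^2:\mu-\lambda\in\G\}| .
$$

Each of the $t^2$ lines $ux+vy=1$ with $u,v\in\G$ contains $|\Lambda|$ points of $\G\times\G$. Part 2) of Corollary \ref{c:inc} therefore gives the known estimate (see \cite{GV,CZ})
\begin{equation}\label{f:GV}
|\Lambda|\ll t^{2/3}+t^2/p .
\end{equation}

Now take the $t|\Lambda|$ distinct lines $y=u(x-\lambda)$ with $u\in\G$, $\lambda\in\Lambda$, and the $t|\Lambda|$ points of $\Lambda\times\G$. They have exactly $tM$ incidences. By the same corollary and (\ref{f:GV}),
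$$
M\ll t^{1/3}|\Lambda|^{4/3}+\frac{t|\Lambda|^2}{p}
\ll t^{11/9}+\frac{t^3}{p^{4/3}}+\frac{t^{7/3}}{p}+\frac{t^5}{p^3}.
$$
For $t\le p^{5/6}$ the third term is at most the first, and the fourth is at most the second.
\end{proof}

\begin{theorem}\label{t:five}
Let $\G,t,\xi$ be as in Lemma \ref{l:types}, and let $A\subseteq\F_p$ be any set with $5\le|A|=n\le\sqrt p/8$. Let $T$ be the number of ordered quintuples of distinct elements of $A$ whose nonzero differences all lie in $\xi\G$. Then
$$
T\ll n^3\left(t^{11/18}+t^{3/2}p^{-2/3}\right)\log^{1/2}n .
$$
\end{theorem}

\begin{proof}
Sort these quintuples by type. By the Cauchy--Schwarz inequality, $T^2$ is at most the number of types times the number of equivalent pairs. It remains to apply Lemma \ref{l:types} and part 1) of Corollary \ref{c:inc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $n=|A|$, so that $n\le t+1$. We may assume that $n\ge5$ and that $p$ is large. If $n\le\sqrt p/8$, then Theorem \ref{t:five} applies with $T\gg n^5$. It gives
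$$
n^2\ll\left(t^{11/18}+t^{3/2}p^{-2/3}\right)\log^{1/2}t ,
$$
as required. If $n>\sqrt p/8$, apply this inequality to a subset of size $\lfloor\sqrt p/8\rfloor$. We obtain $p\ll p^{7/12}\log^{1/2}p$, which is false for large $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cross}]
We follow the scheme of \cite{Ru}. Put $n=|A|$ and $C=C(A)$. We may assume that $p$ is large, so that $n\le\sqrt p/8$. Let $\Pi$ be the set of types of all quintuples of distinct elements of $A$. By the Cauchy--Schwarz inequality and part 1) of Corollary \ref{c:inc},
$$
|\Pi|\gg n^4/\log n .
$$

Since $\Pi\subseteq C\times C$, there are at least $|\Pi|^2/|C|$ triples $(\lambda,\mu,\mu')$ with $(\lambda,\mu),(\lambda,\mu')\in\Pi$. For such a triple put
$$
u:=\frac\lambda\mu,\qquad v:=\frac{1-\lambda}{1-\mu'} .
$$
By (\ref{f:ident}), the elements $u$, $v$ and $1-\mu'$ belong to $C$. The point $(\mu,1-\mu')\in C\times C$ lies on the line $ux+vy=1$, and this incidence determines the triple. There are $|C|^2$ lines of this form with $u,v\in C$. None is horizontal or vertical, because $0\notin C$. Part 2) of Corollary \ref{c:inc} now gives
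$$
\frac{n^8}{\log^2n}\ll|\Pi|^2\ll|C|^{11/3}+\frac{|C|^5}{p}.
$$
If the first term dominates, we get the required bound. Otherwise, since $p\ge n^3$, we get $|C|\gg n^{11/5}\log^{-2/5}n$, which is stronger.
\end{proof}

\section{Concluding remarks}

The lower bound $n^{4-o(1)}$ for the number of types cannot be improved in general. Indeed, if $A$ is a multiplicative subgroup of order $n$, then each quintuple is equivalent to its $n$ dilates. So a better exponent in Theorem \ref{t:main} would require either a better bound in Lemma \ref{l:types}, or a separate treatment of sets with many projective symmetries.

One can also see why the quadratic residues are out of reach of this argument. For a subgroup of bounded index, Weil's bound shows that the quantity $M$ in Lemma \ref{l:types} has order $p^2$. Comparing it with $n^4$ gives only $n\le p^{1/2+o(1)}$. It would be very interesting to combine the projective symmetry used here with the method of \cite{Co}, which does not depend on the index.

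\end{document}
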